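# The scaling limit of the fully packed O(n) loop model on random maps of arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that random maps of any genus $g\ge1$ carrying the critical fully packed $O(n)$ loop model, $0<n<2$, have a scaling limit. The graph distance, the area, the conformal structure and the nesting graph converge jointly. The limit is a random compact Riemann surface of genus $g$ which is locally Liouville quantum gravity. The same holds for the critical Fortuin–Kasteleyn model with $0<q<4$. The proof reduces the problem to the recently established case of the sphere.

## 1. Introduction

Random maps weighted by a critical statistical model are expected to converge, on every surface, to Liouville quantum gravity (LQG), with a parameter $\gamma$ that depends on the model. The $O(n)$ loop model is the basic example, since $\gamma$ varies continuously with $n$. In positive genus the prediction has a further part: the conformal structure is itself random, and should converge to a random point of moduli space [DRV, GRV].

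On the sphere, the fully packed model is the critical Fortuin–Kasteleyn (FK) model with $q=n^2$, and it is now well understood. Its disk partition function was computed in [BBG, BD]. Sheffield [Sh] encoded it by words whose contour converges to a Brownian motion, which in turn encodes an LQG surface [DMS]. Two recent preprints [O1, O2] prove the convergence of the conformal embedding and of the graph distance.

Much less is known in higher genus. Borot and Garcia-Failde [BG] used the topological recursion to obtain critical exponents for maps with a prescribed topology and nesting graph. Their results count maps but do not describe their geometry. Metric scaling limits are known for uniform quadrangulations [BM], through bijections that are unavailable once loops are weighted. Mating of trees has recently been extended to the annulus [DHTY]. To our knowledge, convergence of distances or of moduli was not known for loop-weighted maps of positive genus. We prove both.

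### 1.1. Outline and main results

#### 1.1.1. The ensemble

Write $n=2\cos\pi b$ with $b\in(0,\frac12)$, and set
$$a=2-b,\qquad \beta=\frac1{1-b},\qquad \gamma=\frac2{\sqrt\beta}\in(\sqrt2,2).$$
A *configuration* is a map $M$ on a closed oriented surface of genus $g$, together with a subset $A$ of its edge set $E$. Its *loops* are the boundary components of a thin neighbourhood of the spanning subgraph $A$. They separate primal clusters from dual clusters. The critical weight is
$$w(M,A)=n^{\#\text{loops}}\,(8n+16)^{-|E|}.$$
Let $\mathbb P_N$ be the law on rooted configurations of genus $g$ proportional to $w\,e^{-|E|/N}$.

Each edge lies in four *flags*, the triangles spanned by an endpoint of the edge, its midpoint and the centre of an adjacent face. Making all flags equilateral gives a Riemann surface $X_N$. We equip it with:

- the measure $\mu_N$, which gives mass $1/(4N)$ to each flag;
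- the function $d_N(x,y)$, the distance in $M$ between the vertices of the flags containing $x$ and $y$;
- the topological type $\mathcal N_N$ of the system of non-contractible loops, with the colours (primal or dual) of their sides. It contains the nesting graph and the arm lengths of [BG].

#### 1.1.2. The scaling limit

We say that $(X_N,d_N,\mu_N)\to(X,D,\mu)$ if there are quasiconformal homeomorphisms $f_N:X_N\to X$ such that
$$\log(\text{dilatation of }f_N),\qquad \sup_{x,y}|d_N(x,y)-D(f_Nx,f_Ny)|,\qquad d_{\rm Prokhorov}\big((f_N)_*\mu_N,\mu\big)$$
all tend to $0$. The sum of these quantities satisfies the triangle inequality up to a constant factor, so this convergence is metrizable. It implies Gromov–Hausdorff–Prokhorov convergence and convergence in the moduli space $\mathcal M_g$.

**Theorem 1.1.** *Let $n\in(0,2)$. There are deterministic numbers $\alpha_N\to0$ such that, for every $g\ge1$, under $\mathbb P_N$,*
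$$(X_N,\alpha_Nd_N,\mu_N,\mathcal N_N)\longrightarrow(X,D,\mu,\mathcal N)\quad\text{in law as }N\to\infty .$$
*The limit has the following properties.*

1. *$X$ is a compact Riemann surface of genus $g$, and $D$ is a geodesic metric inducing its topology.*
2. *$X$ is covered by finitely many open sets. Each of them, with its conformal structure, area and local metric, is isomorphic to an open subset of a random surface whose law is absolutely continuous with respect to a piece of the $\gamma$-quantum cone.*
3. *The area $\mu(X)$ has the Gamma law of shape $1+(1+4/\gamma^2)(g-1)$.*
4. *Every possible value of $\mathcal N$ has positive probability.*

In particular, the maps realizing any prescribed nesting graph have a scaling limit. So do the maps whose size is conditioned to lie in $[sN,tN]$, for any $0<s<t$.

Let $k(A)$ be the number of primal clusters and $g(A)$ their total genus. The FK weight $q^{k(A)}n^{|A|-|V|}$ equals $n^{\#\text{loops}}q^{g(A)}$. Since $g(A)$ is a bounded function of $\mathcal N_N$, the convergence also holds for FK maps. This includes the Ising and three-state Potts cases.

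The theorem rests on the planar result of the preprint [O1], used jointly with the contour as stated in Theorem 2.2. We do not identify the law of the modulus with Polyakov's measure. Nor do we treat an exactly prescribed size, or the convergence of the loops as curves.

#### 1.1.3. Steps of the proofs

There are two obstacles. Clusters can carry genus, so cutting along loops does not reduce the problem to planar pieces. Moreover, gluing is not a continuous operation on metric or conformal structures.

Section 3 bounds the generating series of all topologies by means of a killed random walk, an analogue of Budd's ricocheted walk [Bu]. Section 4 shows that finitely many large loops, joined by a few randomly marked edges, cut the surface into disks. It also identifies the limiting law of these disks. There we peel with exponential clocks, as in [BC], until the topology changes, as in [BGM].

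Section 5 converts the planar theorem into a local statement about pieces of words. Section 6 reassembles pieces of the disks into planar words which reproduce the genus $g$ surface near every seam. This gives an atlas of converging charts.

**Notation.** We set $L=N^{\beta/2}$, the scale of loop lengths. Positive constants $c,C$ may change from line to line. "With high probability" means outside an event whose probability is arbitrarily small for all large $N$, once the auxiliary constants are suitably chosen.

## 2. Properties of the planar model

### 2.1. Rings, disks and words

Joining the vertices of $M$ to the centres of the incident faces gives one quadrangle per edge. Cut this quadrangle along the edge if the edge is in $A$, and along the dual edge otherwise. Each of the resulting $2|E|$ triangles has one coloured *side*, the diagonal, and is crossed by one loop. The triangles crossed by a loop form its *ring*, and their number is its *length*.

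A configuration is thus a set of rings whose sides are paired within each colour. Its weight is the product of $n$ per ring, $\frac12$ per triangle and $\mathsf e=1/(2n+4)$ per pair.

We also allow *boundaries*, which are rooted polygons of one colour whose sides take part in the pairing. A *disk* has genus $0$ and one boundary. Let $f_\ell$ be the total weight of disks of perimeter $\ell$, with $f_0=1$, and let $D_\ell$ be the corresponding random disk. By [BD, Corollary 1.2],
$$f_\ell\sim c\,\ell^{-a}.\tag{2.1}$$

We read Sheffield's words from right to left. A letter is a burger or an order, primal or dual, or else a flexible order. In the i.i.d. word, each burger has probability $\frac14$, each coloured order has probability $\mathsf e$, and the flexible order has probability $n\mathsf e$.

A burger is matched with the last unmatched order that is flexible or has its colour. A flexible order takes the colour of its match. The *contour* counts orders minus burgers in each colour. Each letter stands for a triangle made of two flags, and we glue the triangles of consecutive letters and of matched letters.

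An *excursion* is the subword running from a flexible order to its match. Reading a word splits it into *steps*, which are maximal excursions or single coloured letters. An excursion has the colour opposite to that of its last letter.

The *increment* of a step is $-1$ for a burger. Otherwise it is the number of orders left unmatched in the step. Steps are i.i.d., and each colour has probability $\frac12$. The surface glued from a sequence of steps is called a *strip*.

We use the following facts [Sh, §4], [BLR], [BD, §3].

- **(B1)** Completely matched words are in bijection with rooted spheres, and have probability $w/n$. The steps of the word correspond to the triangles of the root loop. Each other loop corresponds to one excursion, and the steps inside that excursion correspond to all its triangles but one.
- **(B2)** Call *bubbles* the components of the complement of a ring, and follow the root loop. Two of its sides that are paired together give a single order and a single burger. Among the sides adjacent to a bubble, the first gives an excursion, which depends only on the bubble and on this side. The others give single burgers. The same rule applies to any other loop, except at the sides adjacent to the bubble containing the root. That loop is followed starting from one of these sides.
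- **(B3)** By the same rule, $D_\ell$, with a triangle attached to each boundary side, is coded by $\ell$ primal steps whose partial sums are nonnegative and end at $0$. This event has probability $f_\ell$.

Let $S$ be the walk of primal increments, and let $\tau$ be its hitting time of $-1$. Then $\mathbb P(\tau=\ell+1)=f_\ell/2$, so $\sum_\ell f_\ell=2$. By (2.1) and a Tauberian theorem, the increments are centred and have tail $\sim ck^{-\beta}$. They are also aperiodic. Hence the stable local limit theorem applies, and $\mathbb P(\tau>\ell)\asymp\ell^{-1/\beta}$.

### 2.2. Known scaling limits

We count $2N$ letters per unit of time and divide heights by a fixed multiple of $\sqrt N=L^{1/\beta}$.

A *chord* of a planar path joins two times at which one coordinate takes the same value, without going below it in between. A *cone interval* $[s,t]$ is an interval on which both coordinates stay above their values at $s$, where $t$ is the first time at which this ceases to hold.

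**Theorem 2.1** ([Sh, GS, DMS, MS, AG, GM, GMS]).

(a) *The contour of the i.i.d. word converges to a correlated Brownian motion $Z$. It encodes the $\gamma$-quantum cone, with field $h$, and a continuous curve $\eta$ parametrized by area. For spheres of fixed size, the contour converges to an excursion encoding the unit area quantum sphere.*

(b) *We have $\eta(s)=\eta(t)$ if and only if $s$ and $t$ are joined by a finite chain of chords.*

(c) *The interior of $\eta([s,t])$, with its conformal structure, field and curve, is a function of the increments of $Z$ on $[s,t]$. This function is the same on the cone and on the sphere. The field determines the area $\mu_h$ and the metric $D_h$ locally.*

(d) *The maximal cone intervals in $(0,\infty)$ have full measure. Each encodes a quantum disk, whose boundary circle is parametrized by the future minimum of the coordinate that has increased. Chords inside the interval do not identify distinct points of this circle.*

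(e) *Jointly with (a), the set of macroscopic excursions converges to the set of cone intervals, and maximal excursions converge to maximal cone intervals* [GMS, Theorem 1.9].

**Theorem 2.2** ([O1]). *There are constants $\alpha^0_m$ with the following property. Couple the random spheres with $m$ edges so that their contours converge, and let $(\mathcal S,h,\eta)$ be the quantum sphere encoded by the limit. Then there are conformal maps from the flag surfaces onto $\mathcal S$ for which, in probability and uniformly in $s,t\in[0,1]$:*

- *the image of the triangle of letter $\lceil2mt\rceil$ tends to $\eta(t)$;*
- *$\alpha_m^0$ times the graph distance between the triangles at times $s$ and $t$ tends to $D_h(\eta(s),\eta(t))$.*

Theorem 1.1 of [O1] records the resulting convergence in law. The form above is the one in which it is proved: the flag surface is compared with the reference sphere built from the contour, as described in its §1.3.

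That comparison allows a reflection, so we forget orientations from now on. They can be restored at the end, because $\mathbb P_N$ is invariant under reflection.

### 2.3. Codes

The *code* of a sequence of steps consists of its primal and dual walks, on the time scale $L$, together with the rescaled contour of each step. Codes converge if the walks converge and the contours attached to each limiting jump converge.

A quantity is *determined* if, whenever the codes are coupled to converge, it converges in probability to a fixed function of the limit code. By Lusin's theorem this is equivalent to joint convergence in law with that function. The property passes from a sequence of laws to any contiguous sequence along which the codes converge.

**Lemma 2.3.** *The code of the first $rL$ i.i.d. steps converges. Its walks tend to independent $\beta$-stable processes $Y,Y'$ without negative jumps. The following quantities are determined.*

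(i) *The contour, and the time taken by the first $tL$ steps. The latter tends to a subordinator $T_t$ whose jump intervals are the maximal cone intervals.*

(ii) *For fixed $t_0$, the measure giving mass $L^{-b}$ to $(i/L,j/L)$ whenever steps $i\le t_0L<j$ are a single order of a given colour and its burger. The limit is finite, has atomless marginals, and charges every neighbourhood of $(t_0,t_0)$.*

(iii) *For $\delta$ outside a countable set, $L^{-b}$ times the number of coloured orders that lie on a loop longer than $\delta L$ inside a step and are not matched in that step.*

*Moreover, the number of loops longer than $\delta L$ is tight.*

**Proof.** (i) By Theorem 2.1(e), the successive steps with increment above $\varepsilon\sqrt N$ converge to the corresponding maximal cone intervals. Among $tL$ steps, their number is asymptotic to $ct\varepsilon^{-\beta}$ as $N\to\infty$ and then $\varepsilon\to0$. So the rescaled index of each large step is recovered from $Z$. Conversely, the limit code determines $Z$, since the cone intervals have full measure.

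(ii) Reverse the walk from step $t_0L$. The orders in question correspond to the weak ascending ladder epochs that are followed by a single order. These form a fixed positive proportion of the ladder epochs.

Ladder heights have a tail of order $k^{1-\beta}$, so the number of epochs is of order $L^b$. Counting large ladder heights shows that this number is determined, and that it converges to the local time of the reversed limit process at its supremum (compare [DL, §2.2]). The indices $i$ and $j$ are monotone functions of the ladder count. They converge to a ladder time and a first passage time, which gives the stated limit.

(iii) The loop of an excursion is longer than $\delta L$ only if both walks read inside it stay nonnegative for $\delta L$ steps. This has probability $O(L^{-2/\beta})=O(1/N)$. So the number of such loops among $O(N)$ letters has bounded mean.

Given this event, the two walks converge to meanders [Du]. Hence, with high probability, each such loop has at least two macroscopic steps among its first $\varepsilon L$.

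Next consider the single orders among the first or last $\varepsilon L$ steps of these loops that remain unmatched in their excursion. Their mean number is at most
$$CN\sum_{t>\delta L}t^{-a}\sum_{i\le\varepsilon L}i^{-1/\beta}\,t^{-1/\beta}\le C(\delta)\,(\varepsilon L)^b .$$
We may therefore neglect these initial and final portions.

Let $u$ be a rational time inside a macroscopic step of the loop. The part of the loop after this step is a stretch of the sequence of steps read from $u$. It lies between the ends of two consecutive members of the chain of excursions containing $u$.

By Theorem 2.1(e), this chain converges to the chain of cone intervals containing $u$. Each gap of the limit chain therefore comes from exactly one loop. Now apply (i) and (ii) to the steps read from $u$. They show that the length of the stretch is determined, and so is the number of its single orders that are matched after the end of the outermost step. Letting $u$ vary and $\varepsilon\to0$ proves (iii), provided no limiting loop has length exactly $\delta$. ∎

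**Lemma 2.4.** *Let $\ell/L\to x>0$. The code of $D_\ell$ converges, and its area and the quantity in Lemma 2.3(iii) are determined. For each $\varepsilon>0$, the steps with indices in $[\varepsilon\ell,(1-\varepsilon)\ell]$ are mutually contiguous with i.i.d. primal steps.*

**Proof.** Append a burger to the steps of $D_\ell$. By the cycle lemma, a uniform cyclic shift is a *bridge*, that is, $\ell+1$ steps conditioned to have sum $-1$.

By the local limit theorem, any fixed proportion less than one of these steps has a bounded density with respect to the i.i.d. law. This density converges to a continuous function of their sum. So the code of the bridge converges, and additive quantities can be treated on its two halves. Shifting at the minimum, which is unique in the limit, recovers $D_\ell$.

The density of a middle segment with total increment $\Delta$ is
$$\frac{\sum_y\mathbb P(\text{the initial part stays}\ge0\text{ and ends at }y)\;\mathbb P_{y+\Delta}(\tau=s)}{\mathbb P(\tau=\ell+1)}.$$
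Here $s\asymp L$, and $y$ ranges over the heights from which the segment stays nonnegative.

The first factor has total mass of order $L^{-1/\beta}$. By [Du], it gives a comparable mass to every interval of heights of order $\sqrt N$. For such heights,
$$\mathbb P_y(\tau=s)=\frac{y+1}s\,\mathbb P(S_s=-y-1)\asymp\frac1L .$$
The denominator is of order $L^{-1-1/\beta}$. This gives an upper and a lower bound on events of high probability. ∎

### 2.4. Pinch times

We say that $s<t$ are *pinched* for $Y$ if $Y(s-)=Y(t)=\inf_{[s,t]}Y$. We say that $t$ *borders* the jump at $s<t$ if $Y(s-)<Y(t)=\inf_{[s,t]}Y$.

Every jump time is a pinch time, and a time is pinched to at most one other time [CK]. Almost surely, a fixed time is not a pinch time and borders no jump.

Both properties can be detected locally. For instance, $t$ borders a jump or is pinched to an earlier time exactly when $Y(t)$ is the minimum of $Y$ on some interval $[t-\varepsilon,t]$.

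**Lemma 2.5.** *Almost surely the following hold.*

(i) *No pinch time of $Y$ is a pinch time of $Y'$ or borders a jump of $Y'$, and vice versa.*

(ii) *Let $J$ consist of a time $t$ and the time pinched to it, if there is one. Suppose that on $J$ both walks are strictly above their infima since time $0$. Then $\eta$ visits $\eta(T_t)$ only during the intervals $[T_{s-},T_s]$ with $s\in J$, and in the interior of the intervals of the jumps bordered by $J$.*

**Proof.** (i) Consider the pinched pairs $s<t_0<t$, for a rational $t_0$. The values $t_0-s$ are ladder times of the reversed process, so they lie in the closed range of a stable subordinator of index $1-1/\beta=b$.

The values $t-t_0$ lie in the closed range of the first passage subordinator, of index $1/\beta$, composed with the independent ladder height subordinator, of index $\beta-1$. This composition is again stable of index $b$. Such ranges have zero $b$-dimensional Hausdorff measure [Be, Chapter 5].

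The relevant times of $Y'$ lie in countably many stable ranges of index $b$ or $1-b$. Away from its starting point, each of these meets an interval of length $\varepsilon$ with probability $O(\varepsilon^b)$. Covering the pinch times of $Y$ by such intervals proves (i).

(ii) Inside the interval of a primal jump, both coordinates stay strictly above their initial values, and the dual one returns to its initial value at the end. So a chord with exactly one endpoint inside this interval is primal. It joins a time of future minimum to a time $T_t$, where $t$ borders the jump at that level.

By Theorem 2.1(d), chains of chords inside the interval do not link two different boundary points. The same holds for dual jumps. All the remaining chords come from pinched pairs or join the two ends of a jump interval. We conclude by (i) and Theorem 2.1(b). ∎

## 3. Bounds on generating series in arbitrary topology

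### 3.1. Tutte's equation

*Peeling* a side of a boundary of length $\ell$ means revealing its partner. This costs a factor $\mathsf e$, and there are three cases.

1. The partner is on the same boundary. This leaves two boundaries of total length $\ell-2$.
2. The partner is one of the $\ell'$ sides of another boundary. This leaves one boundary of length $\ell+\ell'-2$.
3. The partner is on a ring with $i\ge1$ sides of the same colour and $j\ge0$ sides of the other. This leaves boundaries of lengths $\ell+i-2$ and $j$.

In case 3, the ring has weight $n\pi(i,j)$, where
$$\pi(i,j)=\binom{i+j-1}{j}2^{-i-j},\qquad \sum_i\pi(i,j)=\sum_j\pi(i,j)=1 .$$
These are negative binomial laws, concentrated near $i=j$.

The terms of cases 1 and 3 in which one new boundary bounds a disk define the operator
$$K\phi(\ell)=2\mathsf e\sum_{v=0}^{\ell-2}f_v\,\phi(\ell-2-v)+n\mathsf e\sum_{i,j}\pi(i,j)\big[f_j\,\phi(\ell+i-2)+f_{\ell+i-2}\,\phi(j)\big].$$
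Since $\sum_v f_v=2$, we obtain
$$K1(\ell)=1-(2-n)\,\mathsf e\sum_{v\ge\ell-1}f_v\ \le\ 1-c\,\ell^{1-a}.\tag{3.1}$$
So $K$ is the kernel of a killed Markov chain. Moreover, $K(\ell,p)\le C(p-\ell)^{-a}$ for $p>\ell$.

### 3.2. Damped weights

We modify the weights in one of two ways. Each comes with a length scale $\Lambda$.

- **(I)** Multiply by $e^{-1/(4N)}$ per triangle. Set $\Lambda=L$.
- **(II)** For large $R$, forbid loops longer than $R$, and multiply by $\exp(\theta R^{-2/\beta})$ per triangle, where $\theta>0$ is small. Set $\Lambda=R$.

A tilde denotes a damped quantity.

**Lemma 3.1.** *We have $\tilde f_\ell/f_\ell\le\min\{1+\theta'\ell/\Lambda,\ Ce^{-c\ell/\Lambda}\}$. Here $\theta'=0$ in case (I), and $\theta'\to0$ as $\theta\to0$ in case (II). The constants $c,C$ do not depend on $\theta$.*

**Proof.** Let $\omega$ be the damping factor of the bubble of one step. It suffices to prove
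$$\mathbb E\,\omega^2\le1-c/\Lambda,\qquad \mathbb E(\omega^2-1)_+\le\theta'/\Lambda .\tag{3.2}$$
Indeed, $\tilde f_\ell/f_\ell$ is the mean of a product of such factors under the bridge law. Bound this product by the average of the squared products over the two halves, each of which has bounded density. This gives the bounds $C(1-c/\Lambda)^{\ell/2}$ and $1+C((1+\theta'/\Lambda)^\ell-1)$. They imply the lemma after changing $\theta'$.

Let $\xi$ be the number of letters in a step. Lemma 2.3(i) gives $\mathbb E\min(1,\xi/N)\asymp1/L$, which proves (3.2) in case (I).

For case (II), peel $D_R$, following the larger boundary in case 1 and the boundary of length $\ell+i-2$ in case 3. While the perimeter is in $[R/2,2R]$, a step changes it by $i$ with probability $O(i^{-a})$. It reveals a loop longer than $R$ with probability at least $cR^{1-a}$.

For small $\varepsilon$, the perimeter stays in this range for $\varepsilon R^{a-1}$ steps with probability at least $\frac12$. So $D_R$ contains a loop longer than $R$ with probability at least $c$. Using the bridge again, a single step contains such a loop with probability at least $c/R$.

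It follows that a stretch of $CR^{2/\beta}$ i.i.d. letters contains a complete excursion with such a loop with probability at least $c$. Disjoint stretches are independent, so for $m\ge1$,
$$\mathbb P\big(\xi>mR^{2/\beta}\text{ and the step has no loop longer than }R\big)\le CR^{-1}e^{-cm}.$$
Together with the estimate on $\xi$, this gives the second bound in (3.2). The first follows, since $\omega=0$ with probability at least $c/R$. ∎

### 3.3. All topologies

Let $W_{g,k}(\ell_1,\dots,\ell_k)$ be the damped weight of connected configurations of genus $g$ with $k$ boundaries, maximized over their colours. Set $\chi=2g-2+k$.

**Proposition 3.2.** *For $(g,k)\ne(0,1)$ and small $\theta$, there are $\varepsilon,\sigma>0$ such that*
$$W_{g,k}(\ell_1,\dots,\ell_k)\le C\Lambda^{a\chi}e^{-\varepsilon\sum_i\ell_i/\Lambda}.$$
*The right side may be multiplied by $(\ell_1/\Lambda)^\sigma$ if $\chi\ge1$, and by $(\ell_1/\ell_2)^\sigma$ if $\chi=0$.*

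**Proof.** Let $V(\ell)=\ell^\sigma e^{-\varepsilon\ell/\Lambda}$. We claim that, for all sufficiently small $\sigma,\varepsilon\ge0$ and $\theta$,
$$V(\ell)-\tilde KV(\ell)\ge c\,(\ell^{1-a}+\Lambda^{1-a})\,V(\ell).\tag{3.3}$$

The power $\ell^\sigma$ increases $\tilde KV/V$ by at most
$$C\sum_{i\ge1} i^{-a}\big((1+i/\ell)^\sigma-1\big)\le C\sigma\ell^{1-a},$$
which (3.1) absorbs.

Now group the transitions by the perimeter $v$ of the disk that they fill. Those with a given $v$ have $K$-mass between $n\mathsf ef_v$ and $Cf_v$. They decrease $\ell$ by at most $v+2$, and their ring has mean length $O(v+1)$.

By Lemma 3.1, the damping and the exponential together multiply these transitions on average by at most $1+C(\theta+\theta'+\varepsilon)(v+1)/\Lambda$. For $v\ge C\Lambda$ the factor is at most $\frac12$. Summing over $v$ gives a change of at most $(C(\theta+\theta'+\varepsilon)-c)\Lambda^{1-a}$. This proves (3.3).

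Peel the first boundary. Since configurations are finite, $W_{g,k}\le\sum_{m\ge0}\tilde K^m\Sigma$, where $\Sigma$ collects the terms of Tutte's equation that are not in $\tilde K$. By (3.3), a bound $\Sigma\le B(\ell^{1-a}+\Lambda^{1-a})V$ implies $W_{g,k}\le CBV$.

For $(g,k)=(0,2)$,
$$\Sigma\le\ell_2\,\tilde f_{\ell_1+\ell_2-2}\le C\ell_1^{1-a}\min\{1,(\ell_1/\ell_2)^{a-1}\}\,e^{-c(\ell_1+\ell_2)/\Lambda}.$$
This gives both bounds.

For $\chi\ge1$ we use induction. Each term of $\Sigma$ involves no disk and has total $\chi$ lower by one. It carries either one sum over lengths or one factor $\ell_i$. Hence
$$\Sigma\le C\Lambda^{a(\chi-1)+1}e^{-\varepsilon'\sum_i\ell_i/\Lambda}$$
for some $\varepsilon'>0$. We conclude by taking $\varepsilon<\varepsilon'$ and $\sigma<a-1$. ∎

Let $\nu_N$ give each unrooted configuration the mass $w\,\varphi(|E|/N)/|\mathrm{Aut}|$, where $\varphi(t)=te^{-t}$. After forgetting the root, $\mathbb P_N$ is proportional to $\nu_N$. Note that $\nu_N$ is at most a constant times the damped weight (I).

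**Corollary 3.3.**

(i) *For $g\ge1$, the $\nu_N$-mass of configurations with no loop longer than $\delta L$ is at most $(C\delta^{2/\beta}+o(1))L^{a(2g-2)}$. The total mass is $O(L^{a(2g-2)})$.*

(ii) *The rooted spheres with $\varepsilon N\le|E|\le N/\varepsilon$ have total weight at most $C(\varepsilon)NL^{-2a}$.*

**Proof.** Cut along a marked loop of length $t$, and let $j$ be binomial with parameters $(t,\frac12)$. The damped weight is at most
$$\frac Ct\,\mathbb E\Big[W_{g-1,2}(j,t-j)+\sum_{g'=0}^gW_{g',1}(j)\,W_{g-g',1}(t-j)\Big].$$
So the configurations whose longest loop has length in $(R/2,R]$ have total weight $O(R^{a(2g-2)})$. This remains true after multiplying by $\exp(2\theta|E|R^{-2/\beta})$. Loops of bounded length contribute a bounded weight.

Summing over dyadic $R$ gives (ii) and the first part of (i). For the second part, apply the same formula with damping (I) and $t>L$. ∎

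## 4. Cutting a map along its large loops

### 4.1. Marked edges

From now on $g\ge1$. Give each side an independent Poisson clock of rate $L^{-b}$. Fix $\delta,\lambda>0$.

- A loop is *large* if it is longer than $\delta L$.
- An edge is *admissible* if both its sides are on large loops and, when they are on the same loop, they are more than $\delta L$ apart along it.
- An edge is *marked* if the clock of one of its sides rings before time $\lambda$.

Draw the large loops, and across each marked admissible edge draw a *link* between the loops of its two sides. Let $\mathcal E_{\delta,\lambda}$ be the event that some connected component of this graph cuts the surface into disks.

Such a component is unique, since any other component lies in a disk. The event increases when $\delta$ decreases or $\lambda$ increases.

**Proposition 4.1.** *As $\delta\to0$ and $\lambda\to\infty$,*
$$\limsup_{N\to\infty}L^{-a(2g-2)}\,\nu_N(\mathcal E_{\delta,\lambda}^c)\longrightarrow0 .$$

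**Proof.** We use the damped weight (I). By Corollary 3.3 and Proposition 3.2, we may start from a marked loop whose two sides have lengths in $[\rho_0L,L/\rho_0]$, for a small $\rho_0$.

Call a component of the unexplored part *active* if it is not a disk. Choose a boundary of an active component, and repeatedly peel the side on it whose clock rings next. As long as the step is a term of $\tilde K$, continue with the active boundary that it produces.

The first step of another kind is called *topological*, and it ends a *stage*. We start new stages until nothing is active. The number of stages is bounded in terms of $g$. Each peeled side is uniform on the current boundary.

*Perimeters and durations.* Suppose that a stage starts with all boundaries in $[\rho_0L,L/\rho_0]$, and let $\rho\ll\rho_0$. We discard three events.

- The perimeter leaves $[\rho L,L/\rho]$. Since $\tilde K$ is sub-Markovian, we may stop at the exit time and apply Proposition 3.2. The weight is $O((\rho/\rho_0)^\sigma+e^{-\varepsilon/\rho})L^{a\chi}$.
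- The stage lasts more than $L^{a-1}/\rho$ steps. By (3.3) with $V=1$, the weight is $O(e^{-c/\rho})L^{a\chi}$.
- The topological step creates an active boundary outside $[\rho L/2,2L/\rho]$. The mean number of steps is $O(L^{a-1})$. At each step, the outcomes with a short new boundary have weight $O(\rho L)L^{a(\chi-1)}$, and those with a long one are exponentially suppressed.

On what remains, the stage has total weight $O(L^a)$ and lowers the sum of the $\chi$'s by one. We may therefore choose the thresholds successively for all stages. Up to an arbitrarily small multiple of $L^{a(2g-2)}$, all active perimeters then lie in $[\rho L,L/\rho]$ and there are at most $L^{a-1}/\rho$ steps, for some fixed $\rho$. Take $\delta\ll\rho$.

*Anchored loops.* The initial loop is *anchored*. A revealed loop is anchored if it is large and the side peeled to reveal it belongs to an anchored loop. Let $U$ be the number of sides of active boundaries that are not on anchored loops.

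A step of $\tilde K$ adds $i$ new sides with weight $O(i^{-a})$. These sides count in $U$ only if the new loop is not large, or if the peeled side was counted in $U$. So the mean increase of $U$ in one step is at most
$$C(\delta L)^{2-a}+C(\rho)L^{1-a}\,U .$$
By Gronwall's lemma, the mean of $U$ is at most $C(\rho)\delta^{b}L$ throughout.

Say that a topological step *fails* if it pairs a side counted in $U$, or if it pairs two sides of one loop that are within distance $\delta L$. The step has $O(L)$ outcomes, and a proportion $O(U/L+\delta)$ of them fail. So failures have total weight at most $C(\rho)\delta^bL^{a(2g-2)}$. In the absence of failure, a loop revealed in a topological step is anchored, since it has at least $\rho L$ sides.

*Clocks.* The mean waiting time between two steps is at most $L^{b-1}/\rho=L^{1-a}/\rho$. The mean total time is therefore at most $\rho^{-2}$. For large $\lambda$, all the peeled edges are marked with high probability.

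*Topology.* The revealed loops and peeled edges form a graph that cuts the surface into disks, so its cycles span $H_1(X_N)$. A non-topological step adds no new homology class, because it creates a disk whose boundary runs exactly once along the new edge or loop.

Let $G_0$ consist of the anchored loops, the edges that revealed them, and the edges of the topological steps. This graph is connected and its edges are marked and admissible. It contains a cycle for each class added by a topological step, so its cycles span $H_1(X_N)$.

A regular neighbourhood of $G_0$ therefore has genus $g$. The same is true of the component containing $G_0$, which thus cuts the surface into disks. ∎

### 4.2. The law of the pieces

On $\mathcal E_{\delta,\lambda}$, the *scheme* $G$ is the topological type of the cutting component, with its colours. If it has $m$ links, then their endpoints divide the loops into $2m$ *arcs*, and there are $m+2-2g$ faces.

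Each face $F$ is filled by a disk, which we call a *block*. We root each block at a uniform side. Every non-contractible loop belongs to the scheme, so $G$ determines $\mathcal N_N$.

**Proposition 4.2.** *For almost every $\delta$ and every $\lambda$, the following hold.*

(i) *For each $G$, the mass $L^{-a(2g-2)}\nu_N(\mathcal E_{\delta,\lambda},G)$ has a positive finite limit.*

(ii) *Given $G$, the rescaled arc lengths, the root positions and the codes of the blocks converge jointly in law. The limiting arc lengths are positive. Given the lengths, the law is contiguous to the one in which the triangles of the arcs have independent fair colours and the blocks are independent disks $D_\ell$.*

(iii) *The schemes with more than $m$ links have total mass at most $C(\delta,\lambda)L^{a(2g-2)}/m$.*

**Proof.** Let $t_e$ be the number of triangles on the arc $e$. The weight $\frac12$ per triangle makes their colours fair and independent. Let $\ell_F$ be the resulting perimeter of $F$, and let $p=1-e^{-2\lambda L^{-b}}$.

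The restriction of $\nu_N$ to the scheme $G$ is exactly
$$\frac{n^{\#\text{loops of }G}\,(p\,\mathsf e/4)^m}{|\mathrm{Aut}\,G|}\sum_{(t_e)}\mathbb E\Big[\prod_Ff_{\ell_F}\cdot\varphi(|E|/N)\;e^{-2\lambda\mathcal A/L^b}\;(\,\cdot\,)\Big].\tag{4.1}$$
The sum runs over the lengths for which the loops are large and the links are admissible. The blocks are independent given their perimeters. The quantity $\mathcal A$ counts the admissible edges, other than the links, that have a side on a loop of $G$. The order of (4.1) is
$$L^{-bm+2m-a(m+2-2g)}=L^{a(2g-2)}.$$

We first show that $\mathcal A/L^b$ is determined when the $t_e/L$ converge to positive limits. The edges leading to a large loop inside a block are handled by Lemmas 2.3(iii) and 2.4.

The other edges counted by $\mathcal A$ are matched pairs of single letters in a block. An admissible pair either straddles the endpoint of a link, or has its two letters at a macroscopic distance. It also stays away from the two ends of the block, because the limiting walk is positive in between and the root is not the endpoint of a link. Lemma 2.3(ii), applied at finitely many times $t_0$, therefore suffices. For almost every $\delta$, the limit measure does not charge pairs at distance exactly $\delta$.

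Next we dominate the sum. By Lemma 3.1, the summand is at most a constant times
$$e^{-c\sum_et_e/L}\,\mathbb E\prod_F(1+\ell_F)^{-a}.$$
A face whose boundary runs along links at most once has perimeter at least $\delta L/4$, except with exponentially small probability.

To treat the other faces, orient the loops with their primal side on the left. Assign each arc to its primal or dual face according to the colour of the link at which the arc starts. Each of these faces receives at least two arcs $e,e'$, and no arc is assigned twice. Such a face contributes at most $C(1+t_e+t_{e'})^{-a}$, which after rescaling is locally integrable since $a<2$. Dominated convergence and Lemma 2.4 now prove (i) and (ii).

For (iii), we count the marked admissible edges. Use (4.1) with $m=1$ and without the factor involving $\mathcal A$, allowing complementary regions of any topology. Their $\chi$'s add up to $2g-3$, and their boundaries have length at least $\delta L/4$, up to an exponentially small error. Proposition 3.2 bounds the total by $C(\delta,\lambda)L^{a(2g-2)}$. Markov's inequality concludes. ∎

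Schemes exist in every genus. Hence Propositions 4.1 and 4.2 imply
$$|\nu_N|\sim C_gL^{a(2g-2)},\qquad 0<C_g<\infty.\tag{4.2}$$

## 5. The geometry of a strip

Consider a sequence of surfaces glued from flags. A *chart* for this sequence consists of an open disk $B\subset\mathbb C$ with a field $h$, and conformal embeddings $\psi_N$ of $B$ into the surfaces, such that:

- the preimages of flags have diameters tending to $0$, locally uniformly;
- the pullbacks of $\mu_N$ converge vaguely to $\mu_h$;
- near each point of $B$, we have $\alpha_Nd_N(\psi_Nz,\psi_Nz')\to D_h(z,z')$ uniformly.

A path that leaves a small neighbourhood of a point has rescaled length bounded below. So these properties depend only on $\psi_N(B)$, and not on the rest of the surface.

**Proposition 5.1.** *There are deterministic $\alpha_N\to0$ with the following property. Consider the strip formed by $rL$ i.i.d. steps, or by steps with a contiguous law, coupled so that the codes converge. Let $\Omega$ be the interior of $\eta([0,T_r])$. Then, in probability, every relatively compact coordinate disk of $\Omega$ carries a chart, in which the triangle at time $u$ is located at $\eta(u)+o(1)$.*

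As usual, convergence in probability means almost sure convergence along a further subsequence of any subsequence.

**Proof.** By contiguity, it is enough to treat i.i.d. steps.

*A sphere containing the strip.* Sample a rooted sphere proportionally to $w$, among those whose root loop has length in $[3rL,4rL]$. The total weight is of order $L^{1-2a}$. The two sides of this loop are independent disks given their perimeters. By Lemma 2.4, the steps with indices in $(rL,2rL]$ are mutually contiguous with an i.i.d. strip.

Now choose a new root uniformly. Let $t_1$ be the first step after the strip by which both walks have gone below their minima over the strip. Call the new root *good* if it lies in the bubble of a step after $t_1$. With high probability, such bubbles contain a positive fraction of the area. The i.i.d. strip is therefore contiguous to the strip conditioned on the new root being good.

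For a good root, the loop is followed starting from a side located after $t_1$. All the orders of the strip are matched by $t_1$. By (B2), the steps of the strip are unchanged, so they form a subword of the word of the re-rooted sphere.

*Comparison with spheres of fixed size.* A rooted sphere with $j$ loops of length in $[3rL,4rL]$ is obtained with probability at most $CL^{2a}\,w\,j/|E|$. With high probability, $j$ is bounded and $|E|\in[\varepsilon N,N/\varepsilon]$. By Corollary 3.3(ii), the law of the re-rooted sphere is then contiguous to a mixture of the laws in Theorem 2.2.

That theorem applies, and Theorem 2.1(c) identifies the part of the limit traced during the strip with $\Omega$. After rescaling areas, we obtain the proposition with a random factor $c_N$ in place of $\alpha_N$.

*The normalization.* Split an i.i.d. strip into two halves. They admit independent factors $c_N'$ and $c_N''$. Each is asymptotically equal to $c_N$, since it normalizes the same local distances.

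Two independent positive variables whose ratio tends to $1$ in probability are each asymptotically equal to their median. This median is $\alpha_N$. Strips with different $r$ overlap, so they have the same normalization. Finally $\alpha_N\to0$, because graph distances are integers. ∎

## 6. Gluing

### 6.1. From charts to surfaces

**Lemma 6.1.** *Let $X_N$ be closed connected flag surfaces with finitely many charts $(B_i,\psi_N^i)$. Suppose that the images of fixed compact subsets of the $B_i$ cover $X_N$ for large $N$. Then a subsequence of $(X_N,\alpha_Nd_N,\mu_N)$ converges to a compact Riemann surface with a geodesic metric and a measure. Along a further subsequence, any chart converges to an open conformal embedding that preserves area and local distances.*

**Proof.** For every $\varepsilon$, the surfaces are covered by a bounded number of sets of diameter at most $\varepsilon$. Pass to a Gromov–Hausdorff limit $(X,D)$, which is geodesic, and to limits $\psi^i:B_i\to X$ of the charts.

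A point at small distance from $\psi_N^i(z)$ lies in the chart and has its preimage near $z$. Hence $\psi^i$ is an open embedding, and the transition maps converge locally uniformly. Their limits are injective, hence conformal. So $X$ is a Riemann surface, and the measures $\mu_h$ of the charts define a measure $\mu$ on it.

Embed $X$ smoothly in a Euclidean space. Average the maps $\psi^i\circ(\psi_N^i)^{-1}$ with a smooth partition of unity built in the charts, and project back to $X$. Call the result $f_N$.

Then $f_N\circ\psi_N^i\to\psi^i$ locally in $C^1$. So $f_N$ is a local diffeomorphism whose dilatation tends to $1$, and it matches distances and measures in the limit. Two points with the same image are close, so they lie in a small part of one chart, on which $f_N$ is injective. Thus $f_N$ is a homeomorphism for large $N$. ∎

### 6.2. Charts along the seams

Fix a scheme and positive limiting arc lengths. Let the colours and the blocks be independent as in Proposition 4.2(ii), and couple the codes so that they converge.

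By (B3), each triangle on an arc corresponds to one step of a block. The surface $X_N$ consists of these steps and of the triangles of the links.

Call a position on a loop *exceptional* if it is the endpoint of a link or the root of a block. Let $U_\varepsilon$ consist of the ring triangles within distance $\varepsilon L$ of an exceptional position, together with the bubbles that are adjacent only to such triangles.

**Proposition 6.2.** *There is a countable family of charts for $X_N$ with the following properties.*

(i) *Their limits are functions of the limit codes and of independent auxiliary randomness, and they are absolutely continuous with respect to pieces of the quantum cone.*

(ii) *For each $\varepsilon>0$, compact subsets of finitely many of them cover $X_N\setminus U_\varepsilon$ for large $N$.*

**Proof.** Let $t$ be a non-exceptional position in the limit. It is a time for the walk of one primal block and for the walk of one dual block. These two walks are independent.

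By Lemma 2.4, Lemma 2.5(i) applies to them. Moreover, exceptional positions are not pinched to non-exceptional ones and border no jump. We build a strip that reproduces the surface near $t$. The word "fresh" refers to independent i.i.d. steps or colours.

*Case 1: $t$ is not a pinch time.* Take a short interval $I$ around $t$. In each of the two blocks, take a segment of steps that ends with $I$ and begins before the jump bordered by $t$, if there is one.

The strip ends with the true sequence of steps on $I$. Before $I$ we use fresh colours. Going backwards, we fill their slots with the remaining steps of the two segments, and then with fresh steps.

*Case 2: $t$ is pinched to $t'$, say in the primal block.* Take short disjoint intervals $I,I'$ around $t,t'$. Take a segment of the primal block that contains both intervals and any jump bordered by $t$.

The primal steps of the strip are those of this segment, preceded by fresh ones as needed. The colours and the dual steps are the true ones on $I$ and $I'$, and are fresh elsewhere. By Lemma 2.5(i), neither $t$ nor $t'$ is a pinch time or borders a jump on the dual side. Since these properties are local, this remains true in the strip.

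In both cases we append fresh steps to reach a fixed length. The colours are i.i.d., and all the segments avoid the two ends of their blocks. By Lemma 2.4, the strip is contiguous to an i.i.d. strip. Its code converges jointly with the codes of the blocks, so Proposition 5.1 applies. Countably many strips suffice, since the intervals and segments can be chosen with rational endpoints.

Call a letter *common* if it belongs to a step in $I$ or $I'$, or to one of the bordered jumps. Let $z$ be the point of $\Omega$ corresponding to $t$. By Lemma 2.5(ii), all the visits of $\eta$ to $z$ occur in the interior of the set of common times.

So a small disk $B$ around $z$ meets only the triangles of common letters. If $B$ is small enough, each of these letters has the same predecessor, successor and match in the strip as in $X_N$. Indeed, consecutive letters lie in the same common interval. Matched letters lie in the same segment of a block, because all the chords at $z$ do.

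The cycles of triangles around vertices then agree as well. The chart on $B$ is therefore a chart for $X_N$.

It remains to treat a time inside a macroscopic bubble. If its point lies on the boundary of the bubble, it is covered by the chart at a position that borders the corresponding jump or is pinched to it. Otherwise its point is visited only inside the bubble. We then use the strip of Case 2 for that jump, in which the whole bubble is common.

Finally, given $\varepsilon$, there is $\varepsilon'>0$ such that all the steps within $\varepsilon'L$ of an exceptional position lie in $U_\varepsilon$. This is because exceptional positions are not pinched to non-exceptional ones.

The limiting times of the remaining steps form a compact set. Each of them has a neighbourhood that is mapped into a compact subset of one chart. A finite subcover and the uniform convergence in Proposition 5.1 give (ii). ∎

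### 6.3. Proof of Theorem 1.1

Fix $\delta,\lambda$ and a scheme $G$, and condition $\mathbb P_N$ on $\mathcal E_{\delta,\lambda}$ and on $G$. By Proposition 4.2, the charts of Proposition 6.2 are available. We show that they determine the limit.

*A second scheme.* The exceptional points are not yet covered. Consider a link, and a block adjacent to it. By Lemma 2.3(ii), with high probability at least $cL^b$ matched pairs of that block straddle the link, at a small but macroscopic distance from it. Each such pair is an edge parallel to the link.

Select edges independently with probability $\lambda'L^{-b}$. For large $\lambda'$, with high probability every link has a selected parallel edge of this kind. Replace each link by such an edge, and choose new uniform roots. This gives a second realization $G'$ of the same scheme, with the same loops and bubbles. Its exceptional positions are distinct from those of $G$ in the limit.

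All the links of $G'$ were selected independently of the map. By (4.2), the joint law of the map and $G'$ is therefore at most a constant times the normalized measure (4.1), taken without the factor involving $\mathcal A$. Here the rescaled arc lengths may be restricted to a compact subset of $(0,\infty)^{2m}$. So Proposition 6.2 also applies to $G'$, along subsequences.

For small $\varepsilon$, the sets $U_\varepsilon$ and $U_\varepsilon'$ of the two realizations are disjoint. Finitely many charts of $G$ and $G'$ thus cover $X_N$. By Lemma 6.1, every subsequence has a further subsequence converging in law, jointly with the codes, to some $(X,D,\mu)$.

*Uniqueness.* Let $X^\circ\subset X$ be the union of the limits of the charts of $G$. In the charts of $G'$, the set $U_\varepsilon$ consists of finitely many short portions of loops and of bubbles of small area. By the uniform continuity of the curves $\eta$ in these charts, it shrinks to a finite set as $\varepsilon\to0$. So $X\setminus X^\circ$ is finite.

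A time inside a bubble labels the same triangle in every strip that contains it. Such times have dense image in every chart. Two points of two charts therefore coincide in $X$ exactly when they are the limits of the positions of one sequence of such times. Hence $X^\circ$, with its conformal structure, area and local metric, is a function of the limit codes and of the auxiliary randomness.

This determines $(X,D,\mu)$:

- a finitely punctured Riemann surface has a unique compactification;
- the measure $\mu$ has no atoms;
- a geodesic passes at most once through each puncture, so its length is computed in $X^\circ$.

By Proposition 4.2(ii), the limit law does not depend on the subsequence.

*Conclusion.* Sum over $G$ using Proposition 4.2(iii). The restriction of $\mathbb P_N$ to $\mathcal E_{\delta,\lambda}$ converges, jointly with $\mathcal N_N$. These limits increase as $\delta\downarrow0$ and $\lambda\uparrow\infty$. By Proposition 4.1 and (4.2), their total mass tends to $1$. This proves the convergence. Properties 1 and 2 follow from Lemma 6.1 and Proposition 6.2.

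The partition function of $\mathbb P_N$ is $2N|\nu_N|$. By (4.2), it is asymptotic to a constant times $N^\kappa$, where
$$\kappa=1+a\beta(g-1)=1+(1+4/\gamma^2)(g-1).$$
Hence $\mathbb E\,e^{-s|E|/N}\to(1+s)^{-\kappa}$, which is property 3.

Finally, any coloured system of non-contractible loops can be completed to a scheme by adding links, after adding one contractible loop if the system is empty. Property 4 then follows from Proposition 4.2(i). ∎
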